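\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\title{On the edge density threshold for perfect clique packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A perfect $K_r$-packing of a graph is a partition of its vertex set into cliques of size $r$.
Balogh, Kostochka and Treglown determined how many edges force such a packing in a graph of given order, subject to a lower
bound on the minimum degree. We give a short proof of their theorem for all values of the parameters.
The only result it quotes is Tur\'an's theorem; in particular, the Hajnal--Szemer\'edi theorem is not needed.
For $r\geq 3$ the proof shows that the packing can be found by repeatedly removing a copy of $K_r$ of smallest degree sum.
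\end{abstract}

\section{Introduction}
Let $G$ be a graph whose order $n$ is a multiple of $r$. A \emph{perfect $K_r$-packing} of $G$ is a partition of $V(G)$ into
cliques of size $r$. Hajnal and Szemer\'edi~\cite{hs} proved that one exists whenever $\delta(G)\geq (r-1)n/r$.
Shorter proofs of their theorem were found by Kierstead and Kostochka~\cite{kk} and, very recently, by DeBiasio~\cite{deb}.

One can also force a perfect $K_r$-packing by asking for many edges. This problem was solved by Akiyama and
Frankl~\cite{af}, and their result was later extended by Freschi, Hyde and Treglown~\cite{fht}.

\subsection{The threshold under a minimum degree condition}
Balogh, Kostochka and Treglown~\cite{bkt} combined the two kinds of hypothesis. They found the exact edge threshold for every
bound on the minimum degree below that of Hajnal and Szemer\'edi. The answer for perfect matchings has its own form.

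\begin{thm}[Balogh, Kostochka and Treglown~\cite{bkt}]\label{match}
Let $n$ be even, let $1\leq d<n/2$ be an integer, and put $h(n,i):=\binom{n-i-1}{2}+i(i+1)$.
Among $n$-vertex graphs with minimum degree at least $d$ and no perfect matching, the largest number of edges is
$\max\{h(n,d),h(n,n/2-1)\}$.
\end{thm}

Our subject is their main theorem, which deals with $r\geq 3$. Write $T(m,s)$ for the $s$-partite Tur\'an graph on $m\geq 0$
vertices. Its complement $\overline{T}(m,s)$ consists of $s$ disjoint cliques, possibly empty, whose sizes differ by at most one.

\begin{thm}[Balogh, Kostochka and Treglown~\cite{bkt}]\label{pack}
Let $r\geq 3$, $n=rk$ and $r-1\leq D\leq n-k-1$, where $r,k,D\in\mathbb N$.
Among $n$-vertex graphs with minimum degree at least $D$ and no perfect $K_r$-packing, the largest number of edges is
$$g(n,r,D):=\max\left\{\binom n2-\binom{k+1}{2},\ D(n-D)+\binom{n-1-D}{2}+e(T(D,r-2))\right\}.$$
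\end{thm}

As in~\cite{bkt}, we pass to the complement. For a graph on $rk$ vertices, an \emph{equitable $k$-colouring} is a partition of
the vertex set into $k$ independent $r$-sets. With $r\geq 3$ fixed, put
$$t(m):=e(\overline{T}(m,r-2)).$$

\begin{thm}[Balogh, Kostochka and Treglown~\cite{bkt}]\label{col}
Let $r\geq 3$, $n=rk$ and $k\leq D\leq n-r$, where $r,k,D\in\mathbb N$.
Among $n$-vertex graphs with maximum degree at most $D$ and no equitable $k$-colouring, the smallest number of edges is
$$f(n,r,D):=\min\left\{\binom{k+1}{2},\ D+t(n-1-D)\right\}.$$
\end{thm}

Theorems~\ref{pack} and~\ref{col} are equivalent, because $\Delta(\overline G)=n-1-\delta(G)$ and
$g(n,r,D)=\binom n2-f(n,r,n-1-D)$.

\subsection{A greedy colouring procedure}
Call a graph $G$ with $n=rk$ vertices and maximum degree $\Delta$ \emph{sparse} if
\begin{itemize}
\item[($\alpha$)] $e(G)<\binom{k+1}{2}$;
\item[($\beta$)] $e(G)<\Delta+t(n-1-\Delta)$.
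\end{itemize}
No range is prescribed for $\Delta$ here. We obtain Theorem~\ref{col} by iterating the following statement.

\begin{thm}\label{step}
Let $r\geq 3$ and $k\geq 2$. Every sparse graph $G$ on $rk$ vertices has an independent $r$-set.
Moreover, if $I$ is any independent $r$-set of largest degree sum, then $G-I$ is sparse.
\end{thm}

The closest earlier argument, and the only one we know of, is the original proof in~\cite{bkt}. It also deletes an independent
$r$-set, of largest degree sum among those containing a fixed vertex of maximum degree. We take from it this inductive scheme,
the use of Tur\'an's theorem, the distinction according to whether the maximum degree drops, the vertex exchange used when it
does not, and the extremal graphs.

There are three simplifications.
\begin{itemize}
\item The proof in~\cite{bkt} invokes the Hajnal--Szemer\'edi theorem once the maximum degree is less than the number of
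colours. We instead continue the same induction, using a few lines of averaging (Claim~\ref{ca}). The greedy choice made there
is the analogue for independent sets of Faudree's procedure for finding cliques of large degree sum (see~\cite{bn}).
\item The proof in~\cite{bkt} treats separately the orders $n\leq 3r$, the possibility that the new maximum degree is too large
for the induction, and (in one case) the value $r=3$. Its estimates lead to a quartic inequality in $r$ and to an appendix of
calculations. All of this is replaced by Fact~\ref{binom} and Lemma~\ref{inc}, which follow from one recurrence for $t$.
\item The calculation used in~\cite{bkt} to verify sharpness for small $D$ is replaced by the remark that a graph with fewer than
$\binom{k+1}{2}$ edges contains no $K_{k+1}$.
\end{itemize}

Section~\ref{exsec} gives the extremal graphs and, for completeness, a proof of Theorem~\ref{match}.
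Theorems~\ref{col} and~\ref{step} are proved in Section~\ref{proofsec}.

\section{Perfect matchings and extremal examples}\label{exsec}

\subsection{The case $r=2$}
Theorem~\ref{match} is not used later, and we claim no novelty for its proof. In~\cite{bkt} it is quickly deduced from
Chv\'atal's theorem on Hamilton cycles~\cite{ch}. Here we apply the standard argument behind that theorem directly to matchings.

For $d\leq i\leq n/2-1$, take a clique on $n-i-1$ vertices and join $i+1$ new vertices to the same $i$ vertices of the clique.
This graph has minimum degree $i$, has $h(n,i)$ edges and has no perfect matching.

Conversely, let $G$ be edge-maximal among $n$-vertex graphs with $\delta(G)\geq d$ and no perfect matching. Choose distinct
non-adjacent vertices $x,y$ of largest degree sum, with $i:=d_G(x)\leq d_G(y)$. By maximality, $G-x-y$ has a perfect matching $M$.
Together $x$ and $y$ send at most two edges to each edge of $M$, since otherwise $G$ has a perfect matching.
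So $i+d_G(y)\leq n-2$. Hence $d\leq i\leq n/2-1$, and $y$ has at least $i+1$ non-neighbours. Each has degree at most $i$, by the
choice of $x$ and $y$. Thus $e(G)\leq h(n,i)$, and Theorem~\ref{match} follows since $h(n,i)$ is convex in $i$.

\subsection{Extremal graphs for $r\geq 3$}
\begin{prop}\label{sharp}
For $n,r,k,D$ as in Theorem~\ref{col}, some $n$-vertex graph with maximum degree at most $D$ and exactly $f(n,r,D)$ edges has no
equitable $k$-colouring.
\end{prop}
\begin{proof}
If $f(n,r,D)=\binom{k+1}{2}$, take $K_{k+1}$ together with isolated vertices. This graph has maximum degree $k\leq D$ and is not
$k$-colourable.

Otherwise take the disjoint union of the star $K_{1,D}$ and $\overline{T}(n-1-D,r-2)$. It has $f(n,r,D)<\binom{k+1}{2}$ edges, so
each of its cliques has at most $k\leq D$ vertices. Its maximum degree is therefore $D$. The centre of the star lies in no
independent $r$-set, so there is no equitable $k$-colouring.
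\end{proof}

\section{Proof of Theorems~\ref{col} and~\ref{step}}\label{proofsec}

\subsection{Preliminaries}
Fix $r\geq 3$. We use Tur\'an's theorem~\cite{turan} in the following form: \emph{a graph with $m$ vertices and fewer than $t(m)$
edges has an independent set of size $r-1$.}

Adding a vertex to a smallest clique of $\overline{T}(m,r-2)$ shows that
\begin{equation}\label{one}
t(m+1)-t(m)=\left\lfloor\frac{m}{r-2}\right\rfloor .
\end{equation}
Adding a vertex to each of the $r-2$ cliques shows that $t(m+r-2)=t(m)+m$. Together these give
\begin{equation}\label{rec}
t(m+r-1)-t(m)=m+\left\lfloor\frac{m}{r-2}\right\rfloor+1=\left\lfloor\frac{(r-1)m}{r-2}\right\rfloor+1 .
\end{equation}

\begin{fact}\label{binom}
If $j,m\geq 0$ are integers with $2m\geq (r-1)j$, then $t(m)\geq\binom j2$.
\end{fact}
\begin{proof}
We use induction on $j$, the cases $j\leq 1$ being trivial. For $j\geq 2$ put $m_0:=m-(r-1)$, so that $2m_0\geq (r-1)(j-2)$.
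As $(r-1)^2\geq 4(r-2)$, we have $(r-1)m_0/(r-2)\geq 2(j-2)$. So by~(\ref{rec}),
\[t(m)\geq t(m_0)+2(j-2)+1\geq\binom{j-2}{2}+2j-3=\binom j2.\qedhere\]
\end{proof}

\begin{lemma}\label{inc}
Let $\ell\geq 1$ and $d,m\geq 0$ be integers with $d+m+1=r\ell$ and $d+t(m)<\binom{\ell+1}{2}$. Then
$$t(m+r-1)\leq t(m)+d\qquad\text{and}\qquad t(m+r)\leq t(m)+3d.$$
\end{lemma}
\begin{proof}
Since $t(m)<\binom{2\ell}{2}$, Fact~\ref{binom} gives $m<(r-1)\ell$, that is, $d\geq\ell$. Hence $t(m)<\binom{\ell}{2}$, and now
Fact~\ref{binom} gives $2m<(r-1)\ell$. Consequently
$$d=r\ell-1-m\geq m+\ell\qquad\text{and}\qquad \frac{m}{r-2}\leq\frac{2m}{r-1}<\ell.$$
So~(\ref{rec}) yields $t(m+r-1)-t(m)\leq m+\ell\leq d$. Finally,~(\ref{one}) yields $t(m+r)-t(m+r-1)\leq m+2\leq 2d$.
\end{proof}

\subsection{Proof of Theorem~\ref{step}}
Put $n:=rk$ and $\Delta:=\Delta(G)$, and let $v$ be a vertex of degree $\Delta$. Its $n-1-\Delta$ non-neighbours span at most
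$e(G)-\Delta<t(n-1-\Delta)$ edges, by~($\beta$). So by Tur\'an's theorem, some independent $r$-set contains $v$.

Let $I$ be an independent $r$-set of largest degree sum, and call this sum $c$. Writing $G':=G-I$, we have
$$c\geq\Delta\qquad\text{and}\qquad e(G')=e(G)-c.$$

\begin{claim}\label{ca}
$G'$ satisfies $(\alpha)$, that is, $e(G')<\binom k2$.
\end{claim}
\begin{proof}
If $\Delta\geq k$ then $e(G')<\binom{k+1}{2}-k=\binom k2$. So let $\Delta<k$. List the vertices of $G$ in order of non-increasing
degree, and cut the list into $r$ consecutive blocks of size $k$. For $i=1,\dots,r$ in turn, let $u_i$ be the first vertex that is
neither equal nor adjacent to any of $u_1,\dots,u_{i-1}$. At most $(i-1)k$ vertices are excluded, so $u_i$ exists and comes no later
than the first vertex of the $i$th block. The degrees in that block therefore sum to at most $k\,d_G(u_i)$.
Since $\{u_1,\dots,u_r\}$ is independent, summing over the blocks gives $2e(G)\leq kc$. Thus
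\[e(G')\leq\left(1-\frac2k\right)e(G)\leq\left(1-\frac2k\right)\binom{k+1}{2}=\binom k2-1.\qedhere\]
\end{proof}

Put $d:=\Delta(G')$ and $m:=n-r-1-d$.

\begin{claim}\label{cb}
$G'$ satisfies $(\beta)$, that is, $e(G')<d+t(m)$.
\end{claim}
\begin{proof}
Suppose that $e(G')\geq d+t(m)$. Then by Claim~\ref{ca}, Lemma~\ref{inc} applies with $\ell=k-1$.

If $d<\Delta$ then $n-1-\Delta\leq m+r-1$, and so
$$e(G)\geq\Delta+d+t(m)\geq\Delta+t(m+r-1)\geq\Delta+t(n-1-\Delta).$$
If $d=\Delta$ then a vertex of degree $\Delta$ in $G'$ has no neighbour in $I$, so it could replace any vertex of $I$.
By the choice of $I$, it follows that $c=r\Delta\geq 3d$. Hence
$$e(G)\geq 3d+\Delta+t(m)\geq\Delta+t(m+r)=\Delta+t(n-1-\Delta).$$
Either way $G$ violates~($\beta$), a contradiction.
\end{proof}

By Claims~\ref{ca} and~\ref{cb}, $G'$ is sparse. \qed

\subsection{Proof of Theorem~\ref{col}}
Let $G$ have $n=rk$ vertices, maximum degree $\Delta\leq D$ and fewer than $f(n,r,D)$ edges. Then ($\alpha$) holds.
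Since $n-1-D\geq r-1$, equation~(\ref{one}) gives $t(n-1-\Delta)\geq t(n-1-D)+(D-\Delta)$, so ($\beta$) holds too.

Applying Theorem~\ref{step} $k-1$ times, we remove $k-1$ disjoint independent $r$-sets and are left with a sparse graph on $r$
vertices. By~($\alpha$) this graph has no edges, so it forms the last class of an equitable $k$-colouring of $G$.
Together with Proposition~\ref{sharp}, this proves Theorem~\ref{col}, and hence Theorem~\ref{pack}. \qed

\end{document}
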